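# Commensurations of normal subgroups of the outer automorphism group of a universal Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n$ be the free product of $n$ groups of order two. We prove that every normal, or merely commensurated, subgroup of $\mathrm{Out}(W_n)$ which contains $F_2\times F_2$ has abstract commensurator $\mathrm{Out}(W_n)$. For $n\ge5$, this applies as soon as one element of infinite order of the subgroup fixes a free splitting not of the form $W_{n-1}*\mathbb Z/2\mathbb Z$. The exception is necessary: some twists about such splittings have free normal closure.

## 1. Introduction

The *abstract commensurator* $\mathrm{Comm}(\Gamma)$ of a group $\Gamma$ consists of the isomorphisms between its finite index subgroups, considered up to restriction. A subgroup $\Gamma$ of a group $G$ is *commensurated* if it is commensurable with all its conjugates. Conjugation then defines a homomorphism $G\to\mathrm{Comm}(\Gamma)$. Normal subgroups and their finite index subgroups are examples.

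Ivanov [Iva] computed the abstract commensurator of mapping class groups, and Farb and Handel [FaH] that of $\mathrm{Out}(F_N)$ for $N\ge4$. Horbez and Wade [HW] and Hensel, Horbez and Wade [HHW] treated subgroups of $\mathrm{Out}(F_N)$ with many twists, such as the Torelli group. Brendle and Margalit [BM] proved that a normal subgroup of a mapping class group is rigid when one of its elements has small support. Some hypothesis is needed there. Dahmani, Guirardel and Osin [DGO] found free normal subgroups, and Clay, Mangahas and Margalit [CMM] found normal subgroups which are free products of copies of $F_\infty\times F_\infty$.

Let $W_n$ be the free product of $n$ copies of $\mathbb Z/2\mathbb Z$. Guerch [Gue] proved that $\mathrm{Comm}(\mathrm{Out}(W_n))=\mathrm{Out}(W_n)$ for $n\geq 5$. We extend his theorem to subgroups of infinite index, under an algebraic hypothesis which, by the examples of [CMM], would not suffice for surfaces.

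**Theorem 1.1.** *Let $\Gamma$ be a commensurated subgroup of $\mathrm{Out}(W_n)$ which contains $F_2\times F_2$. Then the natural homomorphism*
$$\mathrm{Out}(W_n)\to\mathrm{Comm}(\Gamma)$$
*is an isomorphism. More precisely, if $f$ is an isomorphism from $\Gamma$ onto a commensurated subgroup of $\mathrm{Out}(W_m)$, then $m=n$ and $f$ is the conjugation by a unique element of $\mathrm{Out}(W_n)$.*

The hypothesis forces $n\ge5$, and it can be checked on a single element. Following [Gue], we call a one-edge free splitting $W_{n-1}*\mathbb Z/2\mathbb Z$ a *$W_{n-1}$-star*.

**Theorem 1.2.** *Let $n\ge5$. A commensurated subgroup of $\mathrm{Out}(W_n)$ contains $F_2\times F_2$ if and only if one of its elements of infinite order fixes a free splitting which is not a $W_{n-1}$-star.*

The stabilizer of a splitting $\mathbb Z/2\mathbb Z*W_{n-2}*\mathbb Z/2\mathbb Z$ contains $F_2\times F_2$. So, for $n\geq5$, Theorem 1.1 applies to every normal subgroup $N$ such that $\mathrm{Out}(W_n)/N$ does not contain $F_2\times F_2$. This covers all terms of the derived and lower central series of finite index normal subgroups, and the subgroups generated by all $k$-th powers. Two such normal subgroups are isomorphic only if they are equal.

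One would like to remove the exception in Theorem 1.2 from the resulting rigidity statement. This is impossible, and for twists we determine exactly where rigidity stops.

**Theorem 1.3.** *Let $n\ge5$, let $W_n=U*V$ with $V\ne1$, and let $w\in U$ have infinite order. Let $D\in\mathrm{Out}(W_n)$ be the twist which fixes $U$ and conjugates $V$ by $w$. Let $N_j$ be the normal closure of $D^j$.*

1. *If $w$ lies in a free factor of rank at most $n-2$, then $\mathrm{Comm}(N_j)=\mathrm{Out}(W_n)$ for every $j\ge1$.*
2. *Otherwise, for all large $j$, the group $N_j$ is free of infinite rank. In particular $\mathrm{Comm}(N_j)$ is uncountable.*

We do not claim that every rigid normal subgroup contains $F_2\times F_2$, and we do not treat $\mathrm{Comm}(\mathrm{Out}(W_4))$.

We now sketch the proof of Theorem 1.1. As in [Iva, HW, Gue], we show that $f$ induces an isomorphism of graphs, and we conclude with Guerch's rigidity theorem for the graph of $W_{n-1}$-stars. As in [Gue], the subgroups to recognize are the two groups of twists of a splitting $\langle x\rangle*A*\langle y\rangle$, which centralize each other. Guerch recognizes them using $\mathbb Z^{n-2}$ and a direct product of $n-3$ free groups, which our hypothesis does not provide.

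We use instead the fact that the product of the twists of $x$ and $y$ by the same element of $A$ has an unusually large centralizer. With the work of Guirardel and Horbez on relative free factor graphs, this shows that the image of a twist is never relatively fully irreducible (Sections 3 and 5). Commuting free subgroups of $\Gamma$ without such elements produce twists in $\Gamma$ (Section 4). This lets us identify the images in Section 5 and recover the graph in Section 6. The appendix proves Theorem 1.3.

## 2. Preliminaries

### 2.1. Free factors and free splittings

Write $W=W_n$, and let $W^+$ be the free subgroup of words of even length. A *basis* is a set of involutions $x_1,\dots,x_n$ with $W=\langle x_1\rangle*\dots*\langle x_n\rangle$. A free factor is isomorphic to some $W_k$, and $k$ is its *rank*. Free factors are malnormal and closed under intersection, and nested free factors of equal rank coincide.

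A subgroup is *nonelementary* if it is not virtually cyclic. Its centralizer is then trivial. The centralizer of an involution has order two. The group $\mathrm{Out}(W)$ is virtually torsion free. We denote by $C_n$ its finite index subgroup fixing each of the $n$ conjugacy classes of involutions.

A *free splitting* is a nontrivial minimal simplicial $W$-tree with trivial edge stabilizers, up to equivariant homeomorphism. Vertices with trivial stabilizer are called *trivial*, and are assumed to have degree at least three. The quotient is a tree with at most $2n-3$ edges.

A one-edge splitting $U*V$ is determined by the conjugacy classes $[U]$ and $[V]$. The subgroup of $\mathrm{Out}(W)$ preserving both classes is identified with $\mathrm{Aut}(U)\times\mathrm{Aut}(V)$, see [Lev]. A free factor of rank $n-1$ is elliptic in only one free splitting [Gue, Lemma 4.4].

Let $H\le C_n$ fix a free splitting $R$. Its preimage $\widetilde H$ in $\mathrm{Aut}(W)$ acts on $R$, and acts trivially on $W\backslash R$ [Gue, Lemma 4.2]. The stabilizer of an edge $e$ is therefore the image of a section $s_e\colon H\to\mathrm{Aut}(W)$. If $e$ has origin $v$, collapsing the other orbits of edges gives $W=U_e*V_e$ with $G_v\le U_e$. These three subgroups are $s_e(H)$-invariant. We use the following standard facts.

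**(S1)** Only finitely many $h\in H$ satisfy $s_e(h)|_{G_v}=\mathrm{id}$ for all pairs $(v,e)$, see [Lev].

**(S2)** Let $X$ be an $H$-invariant free splitting of $G_v$. If $s_e(H)$ fixes a point of $X$ for every edge $e$ at $v$, then blowing up $v$ to $X$ gives an $H$-invariant proper refinement of $R$.

**(S3)** An edge of $R$ divides $\partial W$ into two nonempty clopen sets. Along a ray, these sets form a neighbourhood basis of a point. So the ends of $R$ embed in $\partial W$, and an element of $\widetilde H$ which is hyperbolic on $R$ has north–south dynamics on $\partial W$.

**(S4)** If $J\le\mathrm{Aut}(W)$ is finitely generated, so is its fixed subgroup $\mathrm{Fix}(J)$. Moreover, $J$ fixes at most countably many points of $\partial W$ outside $\partial\mathrm{Fix}(J)$. For one automorphism, apply [Coo, GJLL] to $W^+$. The general case follows by intersecting quasiconvex subgroups.

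**Lemma 2.1.** *Suppose that $H$ also fixes the conjugacy class of a free factor $B$. Let $v$ be a vertex of $R$ with $B\cap G_v\ne1$ and $B\not\le G_v$. Then, for some edge $e$ at $v$, a finite index subgroup of $s_e(H)$ preserves $B\cap G_v$.*

**Proof.** The minimal subtree $R_B$ contains $v$, hence an edge $e$ at $v$. Since $B\backslash R_B$ is finite, only finitely many conjugates of $B$ have $e$ in their minimal subtree. The group $s_e(H)$ permutes them. ∎

Let $Y_n$ be the graph whose vertices are the $W_{n-1}$-stars, two being adjacent when they have a common refinement. Its largest cliques have $n$ vertices.

**Theorem 2.2** ([Gue, Theorem A.1]). *For $n\ge4$, the map $\mathrm{Out}(W_n)\to\mathrm{Aut}(Y_n)$ is an isomorphism.*

### 2.2. Groups of twists

Let $W=U*V$ with $U$ of rank at least two and $V\neq 1$. For $u\in U$, let $D_V(u)=(\mathrm{ad}_u,\mathrm{id})\in\mathrm{Aut}(U)\times\mathrm{Aut}(V)$. This outer class is also represented by the automorphism which fixes $U$ and sends $v\in V$ to $u^{-1}vu$. The homomorphism $D_V$ is injective, and
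$$(\Phi,\Psi)\,D_V(u)\,(\Phi,\Psi)^{-1}=D_V(\Phi(u)).\tag{1}$$
If $x$ belongs to a given basis, $D_x$ denotes $D_{\langle x\rangle}$, with $U$ generated by the other basis elements. We write $\mathrm{Aut}(U;P)$ for the group of automorphisms of $U$ fixing $P$ pointwise.

**Lemma 2.3.** *Let $u\in U$ have infinite order.*

1. *Let $T$ be an $\mathbb R$-tree with a $W$-action in which each involution fixes a single point. If $D_V(u)$ fixes the homothety class of $T$, then $u$ is elliptic in $T$.*
2. *Let $P\le U$ be nonelementary. The group $D_V(P)$ determines the splitting $U*V$, and its centralizer in $C_n$ is $C_n\cap(\mathrm{Aut}(U;P)\times\mathrm{Aut}(V))$.*
3. *If $v\in V$ has infinite order, the centralizer of $D_V(u)D_U(v)$ in $C_n$ fixes the splitting $U*V$.*

**Proof.** (1) Suppose that $u$ is hyperbolic. Since $D_V(u)$ fixes $[u]$, it preserves translation lengths. But for involutions $a\in U$ and $b\in V$, the length of $au^{-j}bu^j$ is twice the distance between $\mathrm{Fix}(a)$ and $u^{-j}\mathrm{Fix}(b)$, which is unbounded.

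(2) The twist $D_V(p)$ conjugates by $p$ every $U$-syllable of a cyclically reduced word. A nontrivial element has infinitely many $P$-conjugates. So the conjugacy classes fixed by $D_V(P)$ are exactly the elliptic ones, and they determine the splitting. Formula (1) gives the centralizer.

(3) The element $\delta=D_V(u)D_U(v)$ fixes all elliptic classes. If two involutions $a,b$ fix distinct vertices, the cyclically reduced form of $ab$ has a syllable of order two, so $\delta$ does not fix $[ab]$. Let $\Phi$ represent an element of $C_n$ commuting with $\delta$. Then all involutions of $\Phi(U)$ fix the same vertex, so $\Phi(U)$ is conjugate to $U$. The same holds for $V$. ∎

**Lemma 2.4.** *Let $P,P'\le U$ be nonabelian free groups.*

1. *There is a finitely generated nonabelian $P_0\le P$ with $\mathrm{Aut}(U;P_0)=\mathrm{Aut}(U;P)$.*
2. *If $P$ commensurates $P'$, then $\mathrm{Aut}(U;P')\le\mathrm{Aut}(U;P)$. This holds for arbitrary subgroups $P$.*

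**Proof.** (1) As $U$ is linear, the conditions $\Phi(p)=p$ are polynomial equations in the images of a basis. Finitely many of them suffice.

(2) If $\Phi$ fixes $P'$ pointwise and $p\in P$, then $p^{-1}\Phi(p)$ centralizes the nonelementary group $P'\cap p^{-1}P'p$. ∎

**Lemma 2.5.** *Let $\Gamma\le\mathrm{Out}(W)$ be commensurated, and let $J\le\Gamma\cap(\mathrm{Aut}(U)\times\mathrm{Aut}(V))$. Let $Q\le U$ be a $J$-invariant subgroup containing an element $q$ with infinite $J$-orbit. Then $\Gamma\cap D_V(Q)$ is infinite.*

**Proof.** Let $D=D_V(q)$. For $h$ in a finite index subgroup of $J$, the group $\Gamma$ contains $D^{-1}hD$, hence also $D^{-1}hDh^{-1}=D_V(q^{-1}h(q))$. ∎

An oriented edge $\epsilon$ of $Y_n$ comes from a decomposition $W=A*\langle x\rangle*\langle y\rangle$, see [Gue, Section 3]. Its origin is $(A*\langle y\rangle)*\langle x\rangle$, and its terminus is $(A*\langle x\rangle)*\langle y\rangle$. The group $\mathrm{Out}(W)$ is transitive on oriented edges. The class $[A_\epsilon]=[A]$ and the group $T_\epsilon=D_x(A)$ depend only on $\epsilon$. The opposite edge $\bar\epsilon$ has $T_{\bar\epsilon}=D_y(A)$, which commutes with $T_\epsilon$.

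By malnormality, an infinite commensurated subgroup of $A$ lies in no proper free factor of $A$. If $n\geq 5$, such a subgroup is nonelementary.

### 2.3. Relatively fully irreducible elements

A *free factor system* is a set $\mathcal F=\{[A_1],\dots,[A_r]\}$ with $W=A_1*\dots*A_r$, where $r\ge2$ and all $A_i$ are nontrivial. It is *sporadic* if $r=2$. Elements and subgroups conjugate into some $A_i$ are *peripheral*. Systems are ordered by inclusion of their peripheral subgroups, and a strictly larger system has fewer factors.

A free splitting is *relative* to $\mathcal F$ if the $A_i$ are elliptic. It is a *Grushko tree* if moreover its vertex groups are peripheral.

Let $\mathcal F$ be nonsporadic, and let $\mathrm{Out}(W,\mathcal F)$ be the group fixing each $[A_i]$. An element of this group is *fully irreducible* if no nonzero power preserves a strictly larger system. An element of $\mathrm{Out}(W)$ is *relatively fully irreducible* if this holds for some nonsporadic $\mathcal F$.

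The free factor graph $\mathrm{FF}(W,\mathcal F)$ is Gromov hyperbolic. Its vertices are the relative free splittings, and two are adjacent if they are compatible or have a common nonperipheral elliptic element. Its boundary is described by *arational* $\mathbb R$-trees, about which we need only the following.

**Theorem 2.6** (Guirardel–Horbez, Horbez). *Let $\mathcal F$ be nonsporadic and let $H\le\mathrm{Out}(W,\mathcal F)$.*

1. *The loxodromic elements on $\mathrm{FF}(W,\mathcal F)$ are the fully irreducible ones* [GH2, Section 4].
2. *If $H$ is finitely generated and has no fully irreducible element, it virtually preserves a strictly larger system* [GH2, Theorem 1].
3. *If $H$ fixes a point of $\partial\mathrm{FF}(W,\mathcal F)$, it virtually fixes the homothety class of an arational tree* ([GH2, Theorem 3] and [GH1, Proposition 13.5]).
4. *If $H$ fixes the isometry class of an arational tree, it has no fully irreducible element. If it is also finitely generated, it virtually fixes a relative free splitting* [GH2, Theorem 6.1].
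5. *In an arational tree, each involution fixes a single point, nonperipheral point stabilizers are cyclic, and a nonperipheral element which is elliptic in a relative free splitting is hyperbolic* [Hor1, Section 4].

We record two consequences.

**(I1)** If a product of two commuting elements of $\mathrm{Out}(W,\mathcal F)$ is fully irreducible, so is one of them. Indeed, stable translation length is subadditive on commuting isometries.

**(I2)** A fully irreducible element has a power which scales an arational tree by a factor $\lambda\ne1$. Hence no representative of it fixes pointwise a noncyclic nonperipheral subgroup.

## 3. Centralizers of relatively fully irreducible elements

**Lemma 3.1.** *An element $\phi\in C_n$ is fully irreducible relative to only finitely many nonsporadic systems.*

**Proof.** Restrict a representative of $\phi$ to $W^+$. The resulting outer automorphism and its inverse have finitely many attracting laminations [BFH2]. A system $\mathcal F$ induces a free factor system $\mathcal F^+$ of $W^+$. Suppose that $\phi$ is fully irreducible relative to distinct systems $\mathcal F$ and $\mathcal F'$. It suffices to find one of these laminations which is carried by $\mathcal F'^+$ and not by $\mathcal F^+$.

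By maximality of $\mathcal F'$, one of its factors $B$ is not $\mathcal F$-peripheral. It is not cyclic, so it contains an element $c\in W^+$ which is hyperbolic in the arational tree given by (I2) for $\mathcal F$. After replacing $\phi$ by a positive or negative power, the length of $\phi^j(c)$ in this tree grows exponentially. So does its length in a Grushko tree for $\mathcal F$.

After a further power, represent $\phi$ on $W^+$ by a completely split train track map in which a filtration element $G_s$ realizes $\mathcal F^+$. High iterates of $c$ are completely split [FeH, Theorem 4.28 and Lemma 4.25], and their number of edges outside $G_s$ grows exponentially.

Some term of these splittings is an edge of an exponentially growing stratum above $G_s$. Otherwise, by induction on height, that number would grow polynomially. So $c$ is weakly attracted to the lamination of this stratum, which is not carried by $\mathcal F^+$. It is carried by $[B\cap W^+]$, because all iterates of $c$ are. ∎

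The argument for (1) below is modelled on the trees of cylinders of Guirardel and Levitt [GL].

**Proposition 3.2.** *Let $\phi\in C_n$ be fully irreducible relative to $\mathcal F$, and let $M\le C_n$ be a finitely generated group centralizing $\phi$. There is a finite index subgroup $M_0\le M$, preserving $\mathcal F$, such that every finitely generated $L\le[M_0,M_0]$ has a finite index subgroup $L_0$ with the following properties.*

1. *There are a decomposition $W=A_1*\dots*A_r$ defining $\mathcal F$ and a section $s\colon L_0\to\mathrm{Aut}(W)$ such that $s(L_0)$ preserves each $A_i$ and fixes a nontrivial element $q_i\in A_i$.*
2. *Some $g\in\mathrm{Out}(W,\mathcal F)$ centralizes $L_0$ and does not preserve the pair of fixed points of $\phi$ in $\partial\mathrm{FF}(W,\mathcal F)$.*

**Proof.** By Lemma 3.1, the group $M$ virtually preserves $\mathcal F$, hence virtually fixes the fixed points of $\phi$. So a finite index subgroup $M_0$ fixes the homothety class of an arational tree, and $[M_0,M_0]$ fixes its isometry class. By Theorem 2.6(4), $L$ virtually fixes a relative free splitting. Choose such a splitting $R$ with the largest number of orbits of edges, and let $L_0$ be its stabilizer in $L$.

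We claim that $R$ is a Grushko tree. Suppose that $G_v$ is nonperipheral. Since $\phi$ is loxodromic, $G_v$ is not elliptic in some $R'=\phi^jR$, and $L_0$ fixes $R'$. For an edge $e$ of $R$, the group $s_e(L_0)$ preserves two complementary nonempty clopen subsets of $\partial W$. By (S3), its elements are elliptic in $R'$. Being finitely generated, it fixes a point of $R'$. If $e$ is incident to $v$, it also fixes a point of the minimal subtree of $G_v$ in $R'$. Then (S2) contradicts the choice of $R$.

The stabilizer in $\widetilde L_0$ of a trivial vertex fixes all incident edges. Hence every vertex stabilizer of $\widetilde L_0$ in $R$ preserves a conjugate of a factor of $\mathcal F$, and is elliptic in $\phi R$. This gives an $\widetilde L_0$-equivariant map $R\to\phi R$, which is onto by minimality. So each edge stabilizer of $\phi R$ contains one of $R$. The two are equal, since both project isomorphically onto $L_0$.

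Thus $\phi$ permutes the finitely many conjugacy classes of the groups $s_e(L_0)$. Fix $s=s_e$, and a representative $\Phi$ of a positive power of $\phi$ which normalizes $s(L_0)$.

Let $Q=\mathrm{Fix}(s(L_0))$, and let $Y\subset R$ be the subtree fixed by $s(L_0)$. If $e'$ and $we'$ are edges of $Y$, then $w\in Q$. So $Q\backslash Y$ embeds in the tree $W\backslash R$. Lift it to a subtree $Y_0\subset Y$, and extend $Y_0$ to a lift of $W\backslash R$.

Let $A_1,\dots,A_r$ be the nontrivial vertex groups of this lift, those of $Y_0$ being $A_1,\dots,A_t$. The leaves of $Y_0$ are not trivial vertices, so $t\ge2$. We have $Q=(Q\cap A_1)*\dots*(Q\cap A_t)$. For $i\le t$, the $s(L_0)$-invariant conjugates of $A_i$ are its $Q$-conjugates, and $\Phi$ permutes them.

It follows that $\Phi$ preserves $A_1*\dots*A_t$, so $t=r$ by full irreducibility. If $Q\cap A_i$ were trivial, $\Phi$ would likewise preserve the free product of the $A_j$ with $j\ne i$. This is impossible since $r\ge3$, which proves (1).

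For (2), let $U=A_1*A_2$, $V=A_3*\dots*A_r$ and $g=D_V(q_1q_2)$. By formula (1), $g$ centralizes $L_0$. The element $q_1q_2$ is hyperbolic in every arational tree. By Lemma 2.3(1) and Theorem 2.6(3), $g$ has no finite orbit in $\partial\mathrm{FF}(W,\mathcal F)$. ∎

## 4. Direct products of two nonabelian free groups

Let $H_1,H_2\le C_n$ be commuting nonabelian free groups. Suppose that each $H_i$ comes with a nonempty family of nonabelian subgroups, called *full*, satisfying the following conditions.

**(F1)** Every full subgroup contains a finitely generated full subgroup.

**(F2)** Every nontrivial subgroup of $H_i$ normalized by a full subgroup of $H_i$ is full.

Applying (F2) twice shows that finite index subgroups of full subgroups are full. The family of all nonabelian subgroups is an example.

**Proposition 4.1.** *Suppose that neither $H_1$ nor $H_2$ contains a relatively fully irreducible element. Then there are a decomposition $W=U*V$ with $V\neq1$, and finitely generated full subgroups $J_i\le H_i$ contained in $\mathrm{Aut}(U)\times\mathrm{Aut}(V)$, with the following property. Up to exchanging the indices, the fixed subgroup $Q$ of $J_2$ in $U$ is nonelementary and contains an element with infinite $J_1$-orbit.*

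**Proof.** Let $J_1,J_2$ be finitely generated and full. By Theorem 2.6(2) and (I1), a maximal system virtually preserved by $J_1J_2$ is sporadic. So some such pair fixes a free splitting. Choose the pair and the splitting $R$ so that $R$ has as many orbits of edges as possible.

To *shrink* $J_i$ is to replace it by a finitely generated full subgroup. We can shrink it into any finite index subgroup and into any nontrivial normal subgroup. So we may assume that each homomorphism $J_i\to\mathrm{Out}(G_v)$, and each homomorphism $J_i\to\mathrm{Aut}(G_v)$ induced by an edge at $v$, is injective or trivial.

For an edge $e$ at $v$, we now regard $s_e(J_i)$ as acting on $G_v$. Say that $e$ is *good* if one of $s_e(J_1),s_e(J_2)$ has a nonelementary fixed subgroup on which the other acts with infinite image. Fixed subgroups are finitely generated, so a good edge proves the proposition with $U=U_e$ and $V=V_e$. Suppose that no edge is good, even after shrinking.

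Assume first that all the maps $J_i\to\mathrm{Out}(G_v)$ are trivial. By (S1), some $s_e(J_1)$ is a nonabelian free group of inner automorphisms of $G_v$. Then $s_e(J_2)$, which is inner and commutes with it, is trivial. So $e$ is good, a contradiction.

Hence there is a vertex $v$ with $G_v$ of rank at least three. Let $\mathcal F_v$ be a free factor system of $G_v$, maximal among those preserved by some shrinking of the pair. Shrink the pair so that it preserves $\mathcal F_v$.

**Claim.** *If $J_i$ fixes a free splitting $X$ of $G_v$, then after shrinking $J_i$ alone, $s_e(J_i)$ fixes a point of $X$ for every edge $e$ at $v$.*

Suppose that $s_e(J_i)$ contains two hyperbolic isometries of $X$ with no common end. The attracting points of its hyperbolic elements then have uncountable closure in $\partial G_v$. By (S3), $s_e(J_{3-i})$ fixes all these points. By (S4), its fixed subgroup is nonelementary. A hyperbolic element of $s_e(J_i)$ has only two periodic points in $\partial G_v$, so it acts with infinite order on this subgroup. Thus $e$ is good, a contradiction.

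So $s_e(J_i)$ fixes a point or virtually fixes an end of $X$. In the second case, shrink $J_i$ into the commutator subgroup of the stabilizer of that end. It then consists of elliptic elements, so it fixes a point. There are finitely many orbits of edges, and the claim follows.

If $\mathcal F_v$ is sporadic, apply the claim to both groups and to the one-edge splitting defined by $\mathcal F_v$. Commuting elliptic groups have a common fixed point, so (S2) contradicts the choice of $R$.

Therefore $\mathcal F_v$ is nonsporadic. By Theorem 2.6(2) and (I1), we may assume that some $\phi\in J_1$ is fully irreducible on $(G_v,\mathcal F_v)$. Apply Proposition 3.2 in $G_v$. After shrinking $J_2$, its image in $\mathrm{Out}(G_v)$ has a section $s$ which preserves each factor of a decomposition $G_v=A_1*\dots*A_r$ defining $\mathcal F_v$, and fixes nontrivial elements $q_i\in A_i$.

Let $X$ be the splitting of $G_v$ whose quotient has a trivial central vertex joined to leaves $A_1,\dots,A_r$. Apply the claim to $J_2$ and $X$. If $s_e(J_2)$ fixes a trivial vertex, it is conjugate into the image of $s$. Its fixed subgroup then contains a conjugate of $\langle q_1,\dots,q_r\rangle$, which is nonelementary and nonperipheral. By (I2), $s_e(\phi)$ acts on this fixed subgroup with infinite order, so $e$ is good.

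Hence, for each $e$ at $v$, the group $s_e(J_2)$ fixes exactly one vertex of $X$, whose stabilizer $A(e)$ is conjugate to some $A_i$. Let $\widehat A_i$ be generated by $A_i$ and the groups $V_e$ with $A(e)=A_i$. Choosing orbit representatives of edges with $A(e)\in\{A_1,\dots,A_r\}$ shows that
$$W=\widehat A_1*\dots*\widehat A_r.$$
A representative $\Phi$ of $\phi$ fixing $v$ satisfies $A(\Phi e)=\Phi(A(e))$ and $V_{\Phi e}=\Phi(V_e)$. So $\phi$ preserves the corresponding system $\widehat{\mathcal F}$.

By hypothesis, a power of $\phi$ preserves a strictly larger system, given by $W=B_1*\dots*B_t$ with $2\le t<r$. Let $\rho\colon W\to G_v$ be the retraction killing all the $V_e$. It commutes with $\Phi$, and its kernel is generated by conjugacy classes of involutions. Hence $G_v=\rho(B_1)*\dots*\rho(B_t)$. Each factor contains a conjugate of some $A_i$, so this is a $\phi$-periodic system strictly larger than $\mathcal F_v$. This contradicts the choice of $\phi$. ∎

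**Lemma 4.2.** *Let $U$ be a universal Coxeter group, and let $P\le U$ be nonelementary and contained in no proper free factor. Every finitely generated $J\le\mathrm{Aut}(U;P)$ has a finite index subgroup preserving both factors of some nontrivial decomposition $U=U'*U''$.*

**Proof.** By (I2), the image of $J$ in $\mathrm{Out}(U)$ has no relatively fully irreducible element. By Theorem 2.6(2), a finite index subgroup $J'$ acts on a one-edge free splitting of $U$, and this action commutes with that of $P$. The group $P$ contains two hyperbolic elements whose axes have no common end. The group $J'$ preserves both oriented axes, so it fixes them pointwise. In particular it fixes an edge. ∎

The next proposition contains Theorem 1.2.

**Proposition 4.3.** *For a commensurated subgroup $\Gamma\le\mathrm{Out}(W_n)$, the following are equivalent.*

1. *The group $\Gamma$ contains $F_2\times F_2$.*
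2. *We have $n\ge5$, and an element of infinite order of $\Gamma$ fixes a free splitting which is not a $W_{n-1}$-star.*
3. *We have $n\ge5$, and $\Gamma\cap T_\epsilon$ is infinite for every oriented edge $\epsilon$ of $Y_n$.*

**Proof.** We may assume that $\Gamma\le C_n$.

(1)⇒(2). We have $n\ge5$ by [Gue, Theorem 5.1] and because $\mathrm{Out}(W_n)$ is virtually free for $n\le3$. Let $H_1\times H_2\le\Gamma$ be a copy of $F_2\times F_2$. If one factor contains a relatively fully irreducible element, Proposition 3.2(1) gives an infinite subgroup of the other fixing a splitting with at least three edges.

Otherwise, apply Proposition 4.1. We are done unless $V$ has rank one. If $Q$ lies in a proper free factor of $U$, then $\Gamma\cap D_V(Q)$ fixes a two-edge splitting, and it is infinite by Lemma 2.5. If not, Lemma 4.2 shows that $J_2$ virtually preserves each factor of a decomposition $U'*U''*V$. So it virtually fixes a three-edge splitting.

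(2)⇒(3). Let $\phi$ and $R$ be the element and the splitting. By (S1), some $s_e(\phi)|_{G_v}$ has infinite order. Write $U=U_e$ and $V=V_e$. Lemma 2.5 gives $D_V(p)\in\Gamma$ with $p\in G_v$ of infinite order.

If $V$ has rank one, then $G_v$ is a proper free factor of $U$, so $D_V(p)$ lies in some $T_\epsilon$. Otherwise, write $V=V'*\langle x\rangle$ with $V'\ne1$. Apply Lemma 2.5 to $\langle D_V(p)\rangle$, to the decomposition $(U*V')*\langle x\rangle$ and to $Q=U$. We find that $\Gamma\cap D_x(U)$ is infinite, and it lies in some $T_\epsilon$. Since $\Gamma$ is commensurated and the groups $T_\epsilon$ are all conjugate, (3) follows.

(3)⇒(1). The commuting groups $\Gamma\cap T_\epsilon$ and $\Gamma\cap T_{\bar\epsilon}$ are infinite commensurated subgroups of copies of $W_{n-2}$. So each contains $F_2$. ∎

## 5. Algebraic recognition of the groups of twists

In this section and in Section 6.1, $\Gamma\le C_n$ and $\Gamma'\le C_m$ are torsion free subgroups containing $F_2\times F_2$, commensurated in $\mathrm{Out}(W_n)$ and $\mathrm{Out}(W_m)$. We fix an isomorphism $f\colon\Gamma\to\Gamma'$.

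For an oriented edge $\epsilon$ of $Y_n$, let $H_\epsilon=\Gamma\cap T_\epsilon$, and write $H_\epsilon=D_x(K_\epsilon)$. Then $K_\epsilon$ is an infinite commensurated subgroup of $A$, and $H_\epsilon$ is a nonabelian free group. Define $H'_\eta\le\Gamma'$ in the same way. Call a nonabelian subgroup of $H_\epsilon$ *full* if its centralizer in $\Gamma$ is $H_{\bar\epsilon}$.

**Lemma 5.1.**

1. *The group $H_\epsilon$ is full and determines $\epsilon$. Full subgroups satisfy (F1) and (F2).*
2. *There is an isomorphism $h\mapsto\bar h$ between finite index subgroups of $H_\epsilon$ and $H_{\bar\epsilon}$ such that, for each $h\ne1$ in its domain, some $h^*\in\Gamma$ has the following properties.*
   - *(a) It commutes with $h\bar h$ and does not normalize $H_\epsilon$.*
   - *(b) For every finite index subgroup $M_0$ of $M=\langle h,h^*\rangle$, there is a finitely generated $L\le[M_0,M_0]$ whose finite index subgroups all have the same centralizer in $\Gamma$ as $M$.*

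**Proof.** Let $U=A*\langle y\rangle$.

(1) Lemma 2.4(2) gives $\mathrm{Aut}(U;K_\epsilon)=\mathrm{Aut}(U;A)$. An element of this group preserves the splitting $A*\langle y\rangle$ and the vertex of $A$, so it conjugates $y$ by an element of $A$. By Lemma 2.3(2), the centralizer of $H_\epsilon$ in $\Gamma$ is $H_{\bar\epsilon}$. By the same lemma, $H_\epsilon$ determines the origin of $\epsilon$, and its centralizer determines the terminus.

Properties (F1) and (F2) follow from Lemma 2.4. For (F2), note that a nontrivial subgroup of a free group with nonabelian normalizer is nonabelian.

(2) The transposition of $x$ and $y$ conjugates $D_x(k)$ to $D_y(k)$, so $K_\epsilon$ and $K_{\bar\epsilon}$ are commensurable. For $k\ne1$ in their intersection, set
$$h=D_x(k),\qquad \bar h=D_y(k),\qquad h^*=D_x(yk^ly),$$
where $l\ge1$ is chosen so that $h^*\in\Gamma$. This is possible because $D_x(yky)$ is conjugate to $h$.

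As an element of $\mathrm{Aut}(U)$, the product $h\bar h$ acts by $\mathrm{ad}_k$ on $A$ and fixes $y$. So it fixes $yk^ly$ and commutes with $h^*$. Since $A$ is malnormal, $h^*$ does not normalize $H_\epsilon$. Finally, $M$ is a free subgroup of rank two of $D_x(U)$, so (b) follows from Lemmas 2.3(2) and 2.4. ∎

Fix $\epsilon$, and let $H=f(H_\epsilon)$ and $\bar H=f(H_{\bar\epsilon})$. We use $f$ to transport the full subgroups and the elements $\bar h$ and $h^*$ to $\Gamma'$. The roles of $H$ and $\bar H$ are symmetric. Until the end of this section, $W=W_m$.

**Lemma 5.2.** *The groups $H$ and $\bar H$ contain no relatively fully irreducible element.*

**Proof.** Suppose that $h\in H$ is fully irreducible relative to $\mathcal F$. Apply Proposition 3.2 to $h$ and a finitely generated full subgroup of $\bar H$. We may choose $L$ full, and then $L_0$ is full. A nontrivial power $h_1$ of $ghg^{-1}$ lies in $\Gamma'$. It centralizes $L_0$, so it lies in $H$. The loxodromic elements $h$ and $h_1$ have different pairs of fixed points at infinity.

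Replace $h$ by a power so that $\bar h$ is defined and preserves $\mathcal F$, using Lemma 3.1. Since $\bar h$ commutes with $h$ and $h_1$, it fixes at least three points at infinity and is not loxodromic. By (I1), $\delta=h\bar h$ is loxodromic. It has the same fixed points as $h$.

Now apply Proposition 3.2 to $\delta$ and $M=\langle h,h^*\rangle$, with $L$ given by Lemma 5.1(2)(b). For the resulting $g$, a nontrivial power of $g\delta g^{-1}$ lies in $\Gamma'$ and centralizes $L_0$. So it commutes with $h$. But it is loxodromic, and its pair of fixed points differs from that of $h$. This is a contradiction. ∎

**Proposition 5.3.** *There is an oriented edge $\eta$ of $Y_m$ with $H=H'_\eta$ and $\bar H=H'_{\bar\eta}$.*

**Proof.** By Lemma 5.2, Proposition 4.1 applies. By symmetry, assume that $J_1\le H$ and $J_2\le\bar H$. The group $\Gamma'\cap D_V(Q)$ is infinite by Lemma 2.5. It centralizes $J_2$, so it lies in $H$. It is normalized by $J_1$, so it is full. Write it as $D_V(P)$. Lemma 2.3(2) gives
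$$\bar H=\Gamma'\cap\big(\mathrm{Aut}(U;P)\times\mathrm{Aut}(V)\big).\tag{2}$$

Let $A$ be the smallest free factor containing $P$. Choose a basis of $W$ consisting of a basis of $A$, elements $z_1,\dots,z_t$ completing it to a basis of $U$, and a basis of $V$. Let $x$ be in the basis of $V$. The group $D_V(P)$ fixes $x$, preserves the subgroup generated by the other basis elements, and acts on $P$ by conjugation. So Lemma 2.5 gives $p\in P\setminus\{1\}$ with $D_x(p)\in\Gamma'$. Conjugating by transpositions and replacing $p$ by a power, we get
$$D_z(p)\in\Gamma'\quad\text{for every basis element } z\notin A.\tag{3}$$
Any two of these twists generate $\mathbb Z^2$.

**Step 1: $V$ has rank one.** Suppose not. If the map $\bar H\to\mathrm{Aut}(V)$ has a nontrivial kernel, this kernel is full. It commutes with $D_z(p)$ for every $z$ in the basis of $V$. Then $H$ contains $\mathbb Z^2$, which is absurd.

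So this map is injective, and $\bar N=\Gamma'\cap D_U(V)$ is infinite by Lemma 2.5. By (2), it is a normal subgroup of $\bar H$, hence it is full. Thus $H$ is the centralizer of $\bar N$ in $\Gamma'$. It lies in $\mathrm{Aut}(U)\times\mathrm{Aut}(V)$, and contains $N=\Gamma'\cap D_V(U)$ as a nontrivial normal subgroup.

Two nontrivial normal subgroups of a free group intersect nontrivially. So there is $h\ne1$ in $N$ with $\bar h\in\bar N$. By Lemma 2.3(3), $h^*$ fixes the splitting $U*V$. It therefore normalizes $\bar N$, hence also $H$. This contradicts Lemma 5.1(2)(a). Thus $V=\langle x\rangle$.

**Step 2: $t\ge1$.** Suppose that $A=U$. By Lemma 4.2, a full subgroup of $\bar H$ preserves both factors of a decomposition $U=U'*U''$. It commutes with the automorphism $\sigma$ which conjugates $U'$ by $x$ and fixes $U''$ and $x$.

Choose $u\in P$ conjugate into neither $U'$ nor $U''$, and let $D=D_x(u)\in H$. A nontrivial power $D'$ of $\sigma D\sigma^{-1}$ lies in $\Gamma'$. It centralizes the full subgroup above, so it lies in $H$.

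Both $D$ and $D'$ preserve $\mathcal F=\{[U'],[U''],[\langle x\rangle]\}$. By Lemma 5.2 and Theorem 2.6(2), the group $\langle D,D'\rangle$ virtually fixes a one-edge splitting $T$ relative to $\mathcal F$. By Lemma 2.3(1), $u$ and $\sigma(u)$ are elliptic in $T$.

If $U'$ and $U''$ fixed distinct vertices of $T$, then $u$ would be hyperbolic, since edge stabilizers are trivial. So $U$ is elliptic, and $T$ is the splitting $U*\langle x\rangle$. For the same reason, $\sigma(U)=xU'x*U''$ is elliptic in $T$. But $xU'x$ and $U''$ fix distinct vertices of this splitting, a contradiction.

**Step 3: conclusion.** By (2) and (3), the twists $D_{z_i}(p)$ lie in the free group $\bar H$. So $t=1$. Let $\eta$ be the oriented edge given by $W=A*\langle x\rangle*\langle z_1\rangle$.

By (2), $\bar H$ contains $H'_{\bar\eta}$ and preserves $A$. An automorphism of $U$ preserving $A$ conjugates $z_1$ by an element of $A$, so $\bar H$ fixes $\eta$. Thus $H'_{\bar\eta}$ is normal in $\bar H$, hence full, and its centralizer in $\Gamma'$ is $H$. By Lemma 5.1(1) for $\Gamma'$, this centralizer is $H'_\eta$. Taking centralizers again gives $\bar H=H'_{\bar\eta}$. ∎

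## 6. Reconstruction of the graph of $W_{n-1}$-stars and conclusion

### 6.1. From oriented edges to vertices

Apply Proposition 5.3 to $f$ and $f^{-1}$. We obtain a bijection $f_*$ between the oriented edges of $Y_n$ and those of $Y_m$, defined by $f(H_\epsilon)=H'_{f_*\epsilon}$. It commutes with reversal, and $f_*(\gamma\epsilon)=f(\gamma)f_*(\epsilon)$ for $\gamma\in\Gamma$.

Let $\Pi_\epsilon=H_\epsilon\times H_{\bar\epsilon}$. Write $\epsilon\to\epsilon'$ if $\Pi_\epsilon\cap\Pi_{\epsilon'}$ projects onto finite index subgroups of $H_\epsilon$ and $H_{\bar\epsilon}$. This relation is preserved by $f_*$. It is also preserved by $\mathrm{Out}(W_n)$, since $\Gamma$ is commensurated.

**Lemma 6.1.** *The equivalence relation generated by $\to$ is the equality of the classes $[A_\epsilon]$.*

**Proof.** Let $\epsilon$ be given by $A*\langle x\rangle*\langle y\rangle$, and suppose that $\epsilon\to\epsilon'$. The group $\Delta=\Pi_\epsilon\cap\Pi_{\epsilon'}$ fixes the class of $B=A_{\epsilon'}$. Since $B$ has rank at least three, we may conjugate it so that $B\cap A\ne1$.

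Suppose that $B\not\le A$. Apply Lemma 2.1 to the two-edge splitting with central group $A$. For each edge $e$ at the vertex of $A$, the group $s_e(\Delta)$ acts on $A$ as conjugation by a subgroup commensurable with $K_\epsilon$. By malnormality, $B\cap A$ contains a finite index subgroup of that subgroup. So $B\cap A=A$, and comparing ranks gives $B=A$, a contradiction. Hence $B\le A$, and so $B=A$.

Conversely, the edges $\epsilon'$ with $[A_{\epsilon'}]=[A]$ form one orbit under the stabilizer of $[A]$. By [FR], this stabilizer is generated by automorphisms of $A$, the transposition of $x$ and $y$, and partial conjugations of the three factors. In $\mathrm{Out}(W_n)$, it is therefore generated by elements preserving $\{\epsilon,\bar\epsilon\}$, together with $\sigma\colon y\mapsto xyx$. Since $\sigma$ commutes with every $D_x(k)D_y(k)$ for $k\in A$, we have $\epsilon\to\sigma\epsilon$. Also $\epsilon\to\bar\epsilon$, and the lemma follows. ∎

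**Proposition 6.2.** *The bijection $f_*$ is induced by a graph isomorphism $Y_n\to Y_m$.*

**Proof.** By Lemma 6.1, $f_*$ induces an $f$-equivariant bijection between conjugacy classes of free factors of corank two. Let $\Omega(\epsilon)$ be the set of such classes fixed by $H_\epsilon$. It suffices to show that $\Omega(\epsilon)=\Omega(\epsilon')$ if and only if $\epsilon$ and $\epsilon'$ have the same origin.

Let $U*\langle x\rangle$ be the origin of $\epsilon$. We claim that $\Omega(\epsilon)$ consists of the classes having a representative in $U$. These are clearly fixed. Conversely, let $[B]\in\Omega(\epsilon)$, and conjugate so that $B\cap U\ne1$. If $B\not\le U$, then Lemma 2.1 and malnormality show that $B\cap U$ contains a $U$-conjugate of a finite index subgroup of $K_\epsilon$. So it contains a conjugate of $A$. Comparing ranks gives $B\le U$, a contradiction.

Thus $\Omega(\epsilon)$ depends only on the origin. Any two elements of a basis of $U$ lie in a free factor of $U$ of rank $n-2$. So $U$ is elliptic in every free splitting in which all classes of $\Omega(\epsilon)$ are elliptic. Hence $\Omega(\epsilon)$ determines the origin. ∎

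### 6.2. Conclusion

**Proof of Theorem 1.1.** Let $z\in\mathrm{Out}(W_n)$ centralize a finite index subgroup of $\Gamma$. By Proposition 4.3, it centralizes a nonelementary subgroup of every $T_\epsilon$. By Lemma 2.3(2), it fixes every vertex of $Y_n$, so $z=1$. This proves uniqueness.

Choose a finite index normal subgroup $\Gamma_0\le\Gamma$ such that $\Gamma_0\le C_n$ and $f(\Gamma_0)\le C_m$ are torsion free. Proposition 6.2 gives an isomorphism $Y_n\to Y_m$ which is equivariant for $f|_{\Gamma_0}$. Comparing cliques gives $m=n$. By Theorem 2.2, this isomorphism is induced by some $g\in\mathrm{Out}(W_n)$.

For $\gamma\in\Gamma_0$, the elements $f(\gamma)$ and $g\gamma g^{-1}$ act in the same way on $Y_n$, so they are equal. For $\gamma\in\Gamma$, the element $\gamma^{-1}g^{-1}f(\gamma)g$ then centralizes $\Gamma_0$, so it is trivial. Hence $f$ is the conjugation by $g$.

Finite index subgroups of $\Gamma$ satisfy the same hypotheses as $\Gamma$. So $\mathrm{Out}(W_n)\to\mathrm{Comm}(\Gamma)$ is bijective. ∎

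## Appendix A. Free normal subgroups generated by twists

We now prove Theorem 1.3. In case (1), either $U*V$ is not a $W_{n-1}$-star, or $w$ lies in a proper free factor of $U$ and $D$ fixes a two-edge splitting. So Theorems 1.1 and 1.2 apply.

In case (2), we have $W=U*\langle x\rangle$, and $w$ is *filling*: it lies in no proper free factor of $U$. We use the following theorem on the projection complexes of Bestvina, Bromberg and Fujiwara [BBF].

**Theorem A.1** ([CMM, Theorem 1.6]). *Let $G$ act on a set $\mathbb Y$. Let $(d_S)_{S\in\mathbb Y}$ be an invariant family of pseudometrics on the sets $\mathbb Y\setminus\{S\}$. Assume that, for some $\Theta$:*

- *$\min\{d_S(S',S''),d_{S'}(S,S'')\}\le\Theta$ for all distinct $S,S',S''$;*
- *for given $S',S''$, only finitely many $S$ satisfy $d_S(S',S'')>\Theta$.*

*Then there is a constant $\Lambda$ with the following property. Let $(N_S)$ be an equivariant family of subgroups $N_S\le\mathrm{Stab}(S)$ such that $d_S(S',hS')\ge\Lambda$ for all $S'\ne S$ and all $h\in N_S\setminus\{1\}$. Then the group generated by the $N_S$ is isomorphic to a free product of some of them.*

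### A.1. Projections

The projections below are pointed versions of those of Bestvina and Feighn [BF]. Compare also the submanifold projections of Sabalka and Savchuk [SS].

Let $S$ be the splitting $U*\langle x\rangle$, whose stabilizer is $\mathrm{Aut}(U)$. Let $\mathcal P$ be the graph of pairs $(X,p)$, where $X$ is a free splitting of $U$ and $p$ is a point of $X$, up to pointed equivariant homeomorphism. Two pairs are adjacent if one maps onto the other by a pointed equivariant continuous map with connected fibres. This graph is connected, and has finitely many $\mathrm{Aut}(U)$-orbits of vertices.

Let $\mathrm{FS}$ be the graph of free splittings of $W$, with edges given by refinement. For $R\ne S$, the group $U$ has a nondegenerate minimal subtree $R_U$. Let $p$ be the projection of $\mathrm{Fix}(x)$ to $R_U$, and set $\pi(R)=(R_U,p)$. Collapse maps commute with projections to subtrees, so $\pi$ sends adjacent vertices of $\mathrm{FS}\setminus\{S\}$ to equal or adjacent vertices. Set
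$$d_S(R,R')=d_{\mathcal P}(\pi(R),\pi(R')).$$
As $S$ ranges over the $W_{n-1}$-stars, this is an $\mathrm{Out}(W)$-invariant family.

**Lemma A.2.** *There is $\Theta$ such that, if $d_S(R,R')>\Theta$, every geodesic of $\mathrm{FS}$ from $R$ to $R'$ contains $S$.*

**Proof.** The graph $\mathrm{FS}$ is hyperbolic. Folding paths guided by morphisms with at least two gates at every point are uniform reparametrized quasigeodesics [HM, Hor2].

Given $R\ne S$, let $R_1$ be a refinement of $R$ with finite vertex groups. Let $Z\subset R_1$ be the smallest $U$-invariant subtree containing $o=\mathrm{Fix}(x)$. The stabilizer of $o$ in $U$ is trivial. Placing the group $\langle x\rangle$ at the image of $o$ in $U\backslash Z$ defines a free splitting $R_0$ of $W$ compatible with $S$.

The natural morphism $R_0\to R_1$ is isometric on $Z$ and has at least two gates at every point. Every tree on an associated folding path contains $Z$, with $x$ fixing $o$. So $\pi$ is constant along this path. Hence there is a uniform $C$ such that each vertex of a geodesic $[S,R]$ is within $C$ of a vertex $R_t\neq S$ with $d_S(R_t,R)\le1$.

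Suppose that a geodesic $[R,R']$ avoids the ball of radius $r$ about $S$, where $r$ is large. By hyperbolicity, the vertices of $[S,R]$ and $[S,R']$ at distance $\lfloor r/2\rfloor$ from $S$ are within a distance $C'$ independent of $r$. The corresponding vertices $R_t$ and $R'_{t'}$ are joined by a path of length at most $2C+C'$, which avoids $S$. So $d_S(R,R')\le2C+C'+2$.

Fix such an $r$. A geodesic avoiding $S$ consists of at most two segments of this kind and a segment of length at most $2r+2$. The lemma follows. ∎

The two hypotheses of Theorem A.1 now hold for the set of $W_{n-1}$-stars. Indeed, a geodesic has finitely many vertices, and $S\in[S',S'']$ and $S'\in[S,S'']$ cannot both hold for distinct vertices.

### A.2. Small cancellation

Let $X$ be the Cayley tree of $U$ for a fixed basis, with the midpoints of its edges added as vertices. Write $|\cdot|$ for word length and $\|\cdot\|$ for translation length.

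**Lemma A.3.** *Let $u\in U$ be filling, and let $B\le U$ be a free factor of rank two. The axis of $u$ meets the line $X_B$ in a segment of length at most $5\|u\|$.*

**Proof.** Write $U=B*\langle z_1\rangle*\dots*\langle z_s\rangle$, where $s\ge1$. For each $i$, attach to $B\backslash X_B$ an edge ending at a vertex with group $\langle z_i\rangle$. Map it isometrically onto a nondegenerate segment from $X_B$ to $\mathrm{Fix}(z_i)$. This gives a tree $X^0$ and a morphism $X^0\to X$.

Factor this morphism into Stallings folds, performed continuously. We get trees $X^t$ and morphisms $f_t\colon X^t\to X$, injective on the lines $X^t_B$. Let $\ell(t)$ be the translation length of $u$ in $X^t$, and let $c(t)$ be the length of the intersection of its axis with $X^t_B$. Both are continuous. Let $t_0$ be the first time at which $\ell(t)=\|u\|$.

Since $u$ is filling, its axis crosses every orbit of edges of the minimal subtree of $X^t$. In particular $c(0)\le\ell(0)$. If $c(t)>\ell(t)$, then $f_t$ is injective on the whole axis, so $t\geq t_0$. By continuity, $c(t_0)\le\|u\|$.

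At time $t_0$, the minimal subtree has covolume at most $\|u\|$ for $U$, hence at most $2\|u\|$ for the free group $U^+$. So the bounded cancellation constant of $f_{t_0}$ on this subtree is at most $2\|u\|$ [BFH1, Lemma 3.1].

The map $f_{t_0}$ is injective on both lines. Each endpoint of their intersection in $X$ has a preimage on each line. The segment joining these two preimages meets the intersection of the lines in $X^{t_0}$, or contains the bridge between them. Its image stays within $2\|u\|$ of that endpoint. So the intersection in $X$ has length at most $c(t_0)+4\|u\|$. ∎

Let $\mathcal W$ be the union of the $\mathrm{Aut}(U)$-orbits of $w$ and $w^{-1}$.

**Lemma A.4.** *If $u,u'\in\mathcal W$ have distinct axes, their intersection $I$ has length at most $15|w|\,\|u\|$.*

**Proof.** The length of $I$ is at most $\|u\|+\|u'\|$, since otherwise a commutator of $u$ and $u'^{\pm1}$ would fix an arc. So we may assume that $\|u'\|\ge\|u\|$. Then, for any point $o$, the segment $I$ is covered by three translates of $[o,u'o]$.

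Write $u'$ as a word of length $|w|$ in some basis $(y_i)$, and take $o=\mathrm{Fix}(y_1)$. The segment $[o,u'o]$ is covered by $|w|$ translates of segments $[o,y_io]$. Each of these is a point or lies on the line of the free factor $\langle y_1,y_i\rangle$. Apply Lemma A.3 to each translate. ∎

**Proof of Theorem 1.3(2).** Let $K_j$ be the characteristic subgroup of $U$ generated by the $u^j$ with $u\in\mathcal W$. The conjugates of $D_x(K_j)$ form an equivariant family indexed by the $W_{n-1}$-stars, and they generate $N_j$.

Two elements of $\mathcal W$ with the same oriented axis are equal, since they are the same power of the same primitive root. So by Lemma A.4, for $j>90|w|$, the $j$-th powers of the cyclically reduced elements of $\mathcal W$ satisfy $C'(1/6)$ over the free product $U$. Let $k\in K_j\setminus\{1\}$. By Greendlinger's lemma [LS, Theorem V.9.3], the segment $[1,k]$ meets the axis of some $u\in\mathcal W$ along a length greater than $j\|u\|/2$.

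We measure this overlap by a twisting number, in the spirit of [CP]. Fix an involution $y\in U$. For a vertex $(X',p)$ of $\mathcal P$, let $o$ and $q$ be the projections of $\mathrm{Fix}(y)$ and $p$ to the axis of $u$ in $X'$. This axis exists because $u$ is filling. Let $\tau(X',p)$ be the integer $i$ with $q\in[u^io,u^{i+1}o)$.

The maps defining the edges of $\mathcal P$ are monotone on axes and commute with projections. So $\tau$ changes by at most one along an edge. Hence
$$d_{\mathcal P}\big((X,1),(X,k)\big)\ge j/2-1.$$
The left side is the displacement of the vertex $(X,1)$ by $D_x(k)$. Since $K_j$ is characteristic and there are finitely many orbits of vertices, every nontrivial element of $D_x(K_j)$ moves every vertex of $\mathcal P$ by at least $j/2-C$, with $C$ independent of $j$. For large $j$, Theorem A.1 shows that $N_j$ is a free product of copies of $K_j$.

By the same overlap estimate and Lemma A.3, $K_j$ meets every free factor of rank two trivially. So it is a nontrivial torsion free normal subgroup of infinite index in $U$. It is therefore free of infinite rank, and so is $N_j$. The automorphism group of such a group is uncountable, and it embeds in the abstract commensurator by uniqueness of roots. ∎
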